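\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\allowdisplaybreaks

\title{Sharp Bounds for the Permutation Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cooper's uniformity theorem divides the ground set of any permutation into a small exceptional set and boundedly many intervals of equal length, on each of which the permutation is nearly homogeneous. We show that, if at least $m$ intervals are demanded, the number needed in the worst case is $m(1/\eps)^{(c+o(1))\eps^{-4}}$, where $c$ is a constant between $\frac14\ln 2$ and $\frac12 \ln 2$. For the slightly more restrictive partitions that Cooper's proof produces, the constant is exactly $\frac12\ln 2$. We also show that the optimal bound in the permutation regularity lemma is $m\,2^{\Theta(\eps^{-4})}$, improving the upper bound of Fox, Lov\'asz, and Zhao and matching it with a construction.
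\end{abstract}

\section{Introduction}

Once a regularity lemma has been proved, one wants to know how many parts it really requires. For Szemer\'edi's lemma, Gowers \cite{G97} showed that a tower of exponentials cannot be avoided, and Fox and Lov\'asz \cite{FL17} determined the height of the tower, up to a constant factor, for one natural form of the statement.

Cooper \cite{C06} proved two analogues of the lemma for permutations, in both of which the parts are intervals of equal length. The first, \emph{regularity}, concerns pairs of intervals and allows some exceptional pairs. The second, \emph{uniformity}, is the main theorem of \cite{C06} and the source of its applications. It says that, within each part, all large subintervals have nearly the same distribution of images. Cooper's bounds are of tower type. Hoppen, Kohayakawa, and Sampaio \cite{HKS12} removed the exceptional set from the regularity statement, again with a tower-type bound. Fox, Lov\'asz, and Zhao \cite{FLZ17} then reduced the bound for regularity to a single exponential, $(1/\eps)^{O(\eps^{-5})}$ when the minimum number $m$ of parts is fixed. Cooper obtains uniformity from $\eps^2/4$-regularity, so their result gives $(1/\eps)^{O(\eps^{-10})}$ for uniformity. We know of no earlier exponential lower bound for either statement.

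Here we determine both bounds. The main result (Theorem \ref{uniformity}) is an asymptotic formula for the logarithm of the number of parts needed for uniformity. Its order, $\eps^{-4}\ln(1/\eps)$, has a simple explanation. A part of length $x$ is spoiled by a subinterval of length $\eps x$ whose distribution is off by $\eps$, and such a subinterval uses up about $\eps^3x$ units of entropy. To rule out one scale, it is enough to spoil an $\eps$-fraction of the parts. Finally, a permutation viewed at resolution $\eps$ has $\ln(1/\eps)$ units of entropy per point to spend.

Several ingredients have precedents. Cutting an interval in three around a witness of irregularity appears in \cite{C06} and in the regularity lemma for words of Axenovich, Person, and Puzynina \cite{APP13}, whose parts need not have equal lengths. Averaging over scales is the idea behind the Local Repetition Lemma of Feige, Koren, and Tennenholtz \cite{FKT17}, who also use a multiscale random walk to prove a lower bound. Entropy serves as the index of a partition in Tao \cite{T06}. The constant $\ln 2$ arises much as it does in the problem of de Bruijn and Erd\H{o}s on subdividing a circle \cite{BE49}, and our repeated tilting of a distribution resembles Horstein's feedback scheme \cite{H63}.

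Section \ref{defsection} contains the definitions and the two theorems. In Section \ref{cutsection} we prove a lemma on cutting words, which already gives an upper bound of the right order. Section \ref{configsection} describes the extremal problem that defines the constant in the exponent, and Section \ref{constructsection} turns its solutions into permutations. The proofs of the theorems are completed in Sections \ref{proofone} and \ref{prooftwo}.

\section{Regularity and Uniformity} \label{defsection}

Let $\mathfrak{S}_n$ be the set of permutations of $\Z_n=\{0,\ldots,n-1\}$. An interval of $\Z_n$ is a set of consecutive integers, and a subinterval $I$ of an interval $C$ is \emph{large} if $|I|\geq\eps|C|$. For $\sigma\in\mathfrak{S}_n$ and nonempty $S,T\subset\Z_n$, put
$$
\cL(S,\alpha)=\frac{|\sigma(S)\cap[0,\alpha n)|}{|S|},\qquad d(S,T)=\frac1{|T|}\sum_{y\in T}\cL(S,y/n).
$$
A function $f:[0,1]\to[0,1]$ is \emph{$\eps$-near} another such function $g$ if $g(\alpha-\eps)-\eps\leq f(\alpha)\leq g(\alpha+\eps)+\eps$ for all $\alpha\in[0,1]$. Here $g$ is taken to be constant on $(-\infty,0]$ and on $[1,\infty)$.

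A \emph{partition with $k$ blocks} consists of disjoint intervals $C_1,\ldots,C_k$ of equal size, together with the set $C_0$ of remaining points, which must satisfy $|C_0|\leq\eps n$. The partition is
\begin{enumerate}
\item \emph{$\eps$-uniform} if there are nondecreasing $C^\infty$ functions $f_s:[0,1]\to[0,1]$ such that $\cL(I,\cdot)$ is $\eps$-near $f_s$ for each $s\geq1$ and each large $I\subset C_s$;
\item \emph{$\eps$-centered} if $\cL(I,\cdot)$ is $\eps$-near $\cL(C_s,\cdot)$ for each $s\geq1$ and each large $I\subset C_s$;
\item \emph{$\eps$-regular} if all but $\eps k^2$ pairs $(C_s,C_t)$ are regular, meaning that $|d(I,J)-d(C_s,C_t)|\leq\eps$ for all large $I\subset C_s$ and $J\subset C_t$.
\end{enumerate}
The first and third notions are Cooper's. The second is what his proof of uniformity provides, since it takes $f_s=\cL(C_s,\cdot)$ and smooths afterwards.

Let $M(\eps,m)$ be the least $M$ such that, for all sufficiently large $n$, every $\sigma\in\mathfrak{S}_n$ has an $\eps$-uniform partition with $m\leq k\leq M$. Define $M^*(\eps,m)$ and $M_{\rm reg}(\eps,m)$ in the same way for centered and regular partitions.

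\begin{theorem}[Permutation Uniformity] \label{uniformity}
There is a constant $c$ with $\frac14\ln2\leq c\leq\frac12\ln2$ such that, as $\eps\to0$, uniformly in $m$,
$$
M(\eps,m)=m\,(1/\eps)^{(c+o(1))\eps^{-4}},\qquad M^*(\eps,m)=m\,(1/\eps)^{(\frac12\ln2+o(1))\eps^{-4}}.
$$
The upper bounds hold for every $n\geq m$. The lower bound on $M$ holds even if the $f_s$ may be arbitrary functions.
\end{theorem}

\begin{theorem}[Permutation Regularity] \label{regularity}
As $\eps\to0$, uniformly in $m$,
$$
M_{\rm reg}(\eps,m)=m\,2^{\Theta(\eps^{-4})}.
$$
The upper bound holds for every $n\geq m$. The same estimate holds if, as in \cite{HKS12,FLZ17}, there is no exceptional set and the block sizes may differ by one.
\end{theorem}

From now on $\eps$ is assumed to be sufficiently small. We will mostly work with words $w:\Z_n\to\{0,\ldots,N-1\}$. For an interval $I$, let $\mu_I$ be the distribution of the letters on $I$, and let $F_I(a)$ be the proportion of them that are less than $a$. We write $\|\mu-\nu\|=\max_S|\mu(S)-\nu(S)|$. Entropy $H$ and relative entropy $\KL$ are taken with natural logarithms, and $h(p)=H(p,1-p)$.

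The \emph{entropy} of a decomposition $\cP$ of $\Z_n$ into intervals, of any lengths, is $\cH(\cP)=\sum_{P\in\cP}|P|H(\mu_P)$. It lies in $[0,n\ln N]$. Splitting a part $P$ into intervals $P_i$ lowers it by
\begin{equation} \label{drop}
\sum_i|P_i|\,\KL(\mu_{P_i}\|\mu_P)\geq2\sum_i|P_i|\,\|\mu_{P_i}-\mu_P\|^2,
\end{equation}
where we have used Pinsker's inequality.

The \emph{word of $\sigma$} is $w(i)=\floor{N\sigma(i)/n}$ with $N=\ceil{1/\eps}$, so that $F_I(a)=\cL(I,a/N)$. Call an interval $C$ \emph{$1$-steady} if $|F_I(a)-F_C(a)|\leq\eps$ for all $a$ and all large $I\subset C$. Call it \emph{$2$-steady} if $|F_I(a)-F_{I'}(a)|\leq2\eps$ for all $a$ and all large $I,I'\subset C$. For $\kappa\in\{1,2\}$, let $U_\kappa(x)$ be the least number of points left uncovered by a family of disjoint $\kappa$-steady intervals having a common size in $[x-2,x]$.

\begin{lemma} \label{reduce}
Let $R>0$, and suppose that $\int_{X_0}^{X_1}U_\kappa(x)\,dx/x\leq\eps nR$ whenever $\eps^{-3}\leq X_0<X_1\leq n$. Then, for each $m\leq n$, the permutation $\sigma$ has an $\eps$-uniform partition with $m\leq k\leq2m\eps^{-3}e^R$. If $\kappa=1$, this partition is also $\eps$-centered.
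\end{lemma}
\begin{proof}
Take $X_1=n/2m$ and $X_0=e^{-R}X_1$. If $X_0<\eps^{-3}$, use the $n$ singletons as blocks. Otherwise $U_\kappa(x)\leq\eps n$ for some $x\in[X_0,X_1]$, and the corresponding number $k$ of blocks satisfies $m\leq(1-\eps)n/X_1\leq k\leq2n/X_0=4me^R$. In both cases the blocks are $\kappa$-steady, and hence $2$-steady.

Two nondecreasing functions that differ by at most $\eps$ at all the points $a/N$ are $\eps$-near, since $1/N\leq\eps$. This proves the last assertion. For uniformity, let $f_s(a/N)$ be the midpoint of the largest and smallest values of $F_I(a)$ over large $I\subset C_s$. These midpoints are nondecreasing in $a$, so they have a nondecreasing $C^\infty$ interpolation.
\end{proof}

\section{Cutting a Word} \label{cutsection}

Cutting an interval into two pieces can reduce by one the number of blocks of length $x$ that fit in it. We begin by bounding this loss on average over $x$. For $a,b\geq0$, let
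$$
\Delta(a,b)=\int_0^1\left(\floor{\frac{a+b}x}-\floor{\frac ax}-\floor{\frac bx}\right)dx.
$$

\begin{lemma} \label{floors}
$\Delta(a,b)\leq\min\{\ln2,\,2\sqrt a\}$.
\end{lemma}
\begin{proof}
We may assume $a,b>0$. Writing $\{u\}$ for the fractional part, we have $\Delta(a,b)=\psi(a)+\psi(b)-\psi(a+b)$, where
$$
\psi(v)=\int_0^1\{v/x\}\,dx=v\int_v^\infty\frac{\{u\}}{u^2}\,du.
$$
It is classical that $\psi(1)=1-\gamma$, with $\gamma$ Euler's constant. It follows that
\begin{equation} \label{psi}
\psi(v)=v(1-\gamma-\ln v)+(v-1)_+\qquad(0<v\leq2).
\end{equation}
The maximum of $\psi$ on $(0,1]$ is therefore $e^{-\gamma}<9/16$, and its maximum on $[1,2]$ is $e^{1-\gamma}-1<9/16$. With $B(u)=(\{u\}^2-\{u\})/2\in[-1/8,0]$, integration by parts gives
$$
\psi(v)=\frac12-\frac{B(v)}v+2v\int_v^\infty\frac{B(u)}{u^3}\,du,
$$
so $|\psi(v)-1/2|\leq1/(8v)$. Thus $\psi\leq9/16$ everywhere, and $\psi\geq7/16$ on $[2,\infty)$.

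Put $s=a+b$. If $s\geq2$, we get $\Delta\leq11/16<\ln2$. If $s<2$ and $a,b\leq1$, then (\ref{psi}) gives $\Delta=sh(a/s)-(s-1)_+\leq\ln2$. If $s<2$ and, say, $b>1$, it gives $\Delta=s(h(a/s)-a/s)\leq2\ln(1+1/e)<\ln2$.

It remains to prove the second bound for $a\leq1$. Almost everywhere, $\psi'(v)=(\psi(v)-\{v\})/v\geq-1$. Hence $\Delta\leq\psi(a)+a\leq a(2-\ln a)\leq2\sqrt a$.
\end{proof}

All of our upper bounds rest on the next lemma.

\begin{lemma} \label{cut}
Let $w$ be a word of length $n$ on $N$ letters, and let $\tau>0$. There are decompositions $\cP_n,\ldots,\cP_1$ of $\Z_n$ into intervals, each refining the previous one, with the following properties.
\begin{enumerate}
\item If $I$ is a subinterval of $P\in\cP_L$, then $|I|\,\|\mu_I-\mu_P\|^2\leq\tau(L+3\sqrt{L|I|})$.
\item $\sum_L(|\cP_L|-1)\leq n\ln N/\tau$.
\item Let $\Omega(x)=n-x\sum_{P\in\cP_{\floor x}}\floor{|P|/x}$. For $2\leq X_0<X_1\leq n$,
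$$
\int_{X_0}^{X_1}\Omega(x)\,\frac{dx}x\leq n+\left(1+\frac2{X_0}\right)\frac{\ln2}{2}\cdot\frac{n\ln N}{\tau}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a single part, and treat $L=n,n-1,\ldots,1$ in turn. As long as some $I\subset P$ violates the first property, replace $P$ by $I$ and the intervals $P'$ and $P''$ to its left and right, one of which may be empty. Give this step the label $L$. When no violation remains, call the decomposition $\cP_L$. By (\ref{drop}),
\begin{equation} \label{budget}
\sum_{\rm steps}\left(L+3\sqrt{L|I|}\right)\leq\frac{n\ln N}{2\tau}.
\end{equation}
A step with label $L$ adds at most two parts to each of $\cP_L,\ldots,\cP_1$, which gives the second property.

For the third, observe that $\Omega(x)/x$ equals $\{n/x\}$ plus the sum, over all steps with $L+1>x$, of the nonnegative quantities
$$
\floor{|P|/x}-\floor{|P'|/x}-\floor{|I|/x}-\floor{|P''|/x}.
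$$
Put $r=L+1$. By Lemma \ref{floors}, the integral of this quantity over $0<x<r$ is
\begin{align*}
r\,\Delta\!\left(\frac{|P'|}r,\frac{|I|+|P''|}r\right)+r\,\Delta\!\left(\frac{|I|}r,\frac{|P''|}r\right)&\leq r\ln2+2\sqrt{r|I|}\\
&\leq\left(1+\frac1L\right)\left(L+3\sqrt{L|I|}\right)\ln2.
\end{align*}
Only steps with $L+1>X_0$ contribute, and for these $1/L\leq2/X_0$. Now apply (\ref{budget}).
\end{proof}

Suppose that an interval $C$ with $|C|\geq L$ lies in a part $P$ of $\cP_L$, and that $I\subset C$ is large. The first property gives $\|\mu_C-\mu_P\|^2\leq4\tau$ and $\|\mu_I-\mu_P\|^2\leq(1+3\sqrt\eps)\tau/\eps$, so
\begin{equation} \label{steady}
\|\mu_I-\mu_C\|\leq(1+4\sqrt\eps)\sqrt{\tau/\eps}.
\end{equation}

\begin{prop} \label{upperone}
For the word of any $\sigma\in\mathfrak{S}_n$ and any $\eps^{-3}\leq X_0<X_1\leq n$,
$$
\int_{X_0}^{X_1}U_1(x)\,\frac{dx}x\leq\left(\frac{\ln2}2+O(\sqrt\eps)\right)\frac{n\ln N}{\eps^3}.
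$$
\end{prop}
\begin{proof}
Apply Lemma \ref{cut} with $\tau=\eps^3/(1+4\sqrt\eps)^2$. In each part $P$ of $\cP_{\floor x}$, place $\floor{|P|/x}$ disjoint intervals of size $\floor x$. They are $1$-steady by (\ref{steady}), so $U_1(x)\leq\Omega(x)+n/x$. Now integrate.
\end{proof}

\section{Configurations} \label{configsection}

The subintervals that spoil a block may be much shorter than the block. In the limit they become points, and we are left with the following problem, in which $\eps$ does not appear.

Let $\cX$ be the space of real step functions on $[0,1]$ with integral zero. For $\xi\in\cX$, put
$$
\hat\xi(v)=\int_0^v\xi,\qquad\|\xi\|_*=\max_v|\hat\xi(v)|,\qquad e(\xi)=\frac12\int_0^1\xi^2.
$$
A \emph{configuration} $\Gamma$ is a finite set of \emph{sites} $z\in\R$, each carrying a \emph{profile} $g_z:\R\to\cX$, which is a step function of bounded support. Its \emph{energy} is
$$
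E(\Gamma)=\sum_z\int_\R e(g_z(y))\,dy.
$$
Let $V_z(x)$ be the set of averages of $g_z$ over intervals of length at least $x$. Note that $0\in V_z(x)$.

An open interval of length $x$ is \emph{$1$-obstructed} if it contains a site $z$ with $\|\xi\|_*>1$ for some $\xi\in V_z(x)$. It is \emph{$2$-obstructed} if it contains sites $z$ and $z'$, possibly equal, with $\|\xi-\xi'\|_*>2$ for some $\xi\in V_z(x)$ and $\xi'\in V_{z'}(x)$. Let $W_\kappa(x)$ be the infimum of the measure of the part of $\R$ left uncovered by a family of disjoint open intervals of length $x$, none of them $\kappa$-obstructed. An obstructed interval remains obstructed when its endpoints move slightly. By passing to locally convergent sequences of families, we see that the infimum is attained and that $W_\kappa$ is lower semicontinuous. Define
$$
c_\kappa=\sup_{\Gamma\,:\,E(\Gamma)>0}\ \frac1{E(\Gamma)}\int_0^\infty W_\kappa(x)\,\frac{dx}x.
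$$
The constant $c$ of Theorem \ref{uniformity} will be $c_2$.

\begin{lemma} \label{dyadic}
We have $c_2\leq c_1$, and $c_\kappa\geq(\ln2)/(2\kappa)$ for $\kappa=1,2$.
\end{lemma}
\begin{proof}
A $2$-obstructed interval is $1$-obstructed, so $c_2\leq c_1$.

Fix $\beta>0$ and a positive integer $r$. Let $\xi$ equal $2(1+\beta)$ on $[0,1/2)$ and $-2(1+\beta)$ on $[1/2,1]$, so that $\|\xi\|_*=1+\beta$ and $e(\xi)=2(1+\beta)^2$. Take the sites $z=1,\ldots,2^r-1$. If $2^v$ is the largest power of two dividing $z$, let $g_z=\xi$ on an interval of length $2^{v+1}$. When $\kappa=2$, also let $g_z=-\xi$ on a second interval of that length. Set $g_z=0$ elsewhere. The energy is $2\kappa(1+\beta)^2r2^r$.

If $2^v<x\leq2^{v+1}$ with $0\leq v<r$, then every open interval of length $x$ in $[0,2^r]$ contains a site divisible by $2^v$, and so is $\kappa$-obstructed. Hence $W_\kappa(x)\geq2^r-2x$ for $1<x\leq2^r$, and $\int W_\kappa(x)\,dx/x\geq2^r(r\ln2-2)$. Let $r\to\infty$ and $\beta\to0$.
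\end{proof}

\section{Constructing Permutations} \label{constructsection}

One construction gives the lower bounds in both theorems. Given a positive integer $N$, call an interval $C\subset\Z_n$ \emph{$2$-rough} if it has large subintervals $I$ and $I'$ such that, on some closed interval $Y\subset[0,1]$ of length $1/(3N)$, the functions $\cL(I,\cdot)$ and $\cL(I',\cdot)$ are constant and differ by more than $2\eps$. Call $C$ \emph{$1$-rough} if it is $2$-rough, or if the same condition holds with $I'=C$ and with $\eps$ in place of $2\eps$.

\begin{prop} \label{lower}
Given $\kappa\in\{1,2\}$ and $0<c'<c_\kappa$, there is a constant $K$ with the following property. Let $A\geq1$, let $\eps$ be sufficiently small in terms of $\kappa$, $c'$, and $A$, and let $N$ be even with $K\leq N\leq1/(6\eps)$. Put
$$
S=\frac{c'\ln(N/K)}{A\eps^4}.
$$
Then, for every $m$ and all sufficiently large $n$, there is a $\sigma\in\mathfrak{S}_n$ such that, whenever $e^{-S}n/m\leq\ell\leq n/m$, every family of disjoint intervals of size $\ell$, none of them $\kappa$-rough, leaves more than $A\eps n$ points uncovered.
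\end{prop}
\begin{proof}
Write $W=W_\kappa$. Choose a configuration $\Gamma$, of energy $E$, and numbers $0<x_-<x_+$ such that
$$
J=\int_{x_-}^{x_+}W(x)\,\frac{dx}x>c'E.
$$
After a translation, the sites lie in $[3x_+,D-3x_+]$ for some $D$. For $x\leq x_+$, any family of disjoint unobstructed intervals of length $x$ leaves at least $W(x)$ of $[0,D]$ uncovered. Indeed, we could keep only those intervals that meet the convex hull of the sites, and cover the two remaining half-lines without loss.

Implied constants in this proof depend only on $\Gamma$, $x_\pm$, and $D$. We choose $\beta>0$ small, then $\theta>0$ small compared with $\beta$, and set $K=e^3/\theta$. None of these choices depends on $A$.

\medskip\noindent\emph{Reduction to a step function.}
We will construct a step function $w:[0,1)\to\{0,\ldots,2N-1\}$, independent of $n$, that takes each value on a set of measure $1/(2N)$. Define $F_I(a)$ for real intervals $I$ as for words. Call a real interval $C$ \emph{flawed} if, for $\kappa'=\kappa$ or $\kappa'=2$, there are subintervals $I,I'$ of length at least $(1+\beta/2)\eps|C|$, with $I'=C$ when $\kappa'=1$, and a letter $a$ occurring on neither of them, such that
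$$
|F_I(a)-F_{I'}(a)|\geq(\kappa'+\beta/2)\eps.
$$

Let $\sigma(i)$ be the rank of $i$ when $\Z_n$ is sorted by $w(i/n)$, with ties broken by $i$. As $n\to\infty$, the points with letter $a$ are mapped onto an interval whose endpoints are at bounded distance from $an/2N$ and $(a+1)n/2N$. Suppose that $a$ does not occur on $I$. Then $\cL(nI\cap\Z_n,\cdot)$ is constant on the middle two-thirds of $[a/2N,(a+1)/2N]$, and its value there tends to $F_I(a)$, uniformly over intervals whose length is bounded below. So for large $n$, flawed intervals of length at least $e^{-S}/m$ correspond to $\kappa$-rough ones. It therefore suffices to arrange the following.
\begin{quote}
$(*)$ For each $L\in[e^{-S}/m,1/m]$, every family of disjoint unflawed intervals of length $L$ leaves uncovered a set of measure greater than $A\eps$.
\end{quote}

\noindent\emph{Cells.}
A \emph{cell} is a subinterval of $[0,1)$ together with a probability distribution on the letters, its \emph{state}. To \emph{divide} a cell is to replace it by finitely many subintervals whose states, weighted by length, average to the old state. We begin with $[0,1/2)$, whose state is uniform on the even letters, and $[1/2,1)$, whose state is uniform on the odd letters. After finitely many divisions, we finish by dividing every cell into cells whose states are point masses. This defines $w$. The state of every cell that ever appears is then exactly the distribution of $w$ on that cell, and it is supported on letters of one parity.

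A cell is \emph{live} if every letter has probability at most $\theta$, and \emph{dead} if its state is a point mass. A cell of neither kind has a letter of probability $p\in(\theta,1)$. We may then divide it into a dead cell of relative length $p$ and a cell on which that letter does not occur. Repeating this leaves some dead cells and at most one live cell. We call this operation \emph{purging}.

\medskip\noindent\emph{Long blocks.}
At the left end of $[0,1/2)$, set aside two intervals $Z_1$ and $Z_2$, with lengths between $15A\eps$ and $20A\eps$. Each $Z_i$ consists of an even number of cells of length $\lambda_i$, where $\lambda_1=2\eps$ and $\lambda_2=\eps^{3/2}/4$. Their states are alternately uniform on the $N/2$ smallest even letters and on the $N/2$ largest. These cells are left alone until the final division. The rest of $[0,1/2)$ and the interval $[1/2,1)$ are the two \emph{initial} cells, and both are live.

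If $8\eps\leq L\leq1$, take $i=1$, and if $\eps^{3/2}\leq L<8\eps$, take $i=2$. Then $2\eps L\leq\lambda_i\leq L/4$. An interval of length $L$ that meets $Z_i$ in length at least $3\lambda_i$ contains two consecutive cells, so it is flawed, with $a=N-1$. Disjoint unflawed intervals thus cover at most $6\lambda_i\leq12\eps$ of $Z_i$. This proves $(*)$ for $L\geq\eps^{3/2}$.

\medskip\noindent\emph{Rounds.}
The remaining lengths are at most $L_0=\min\{1/m,\eps^{3/2}\}$. Put
$$
u_t=\frac{2L_0}{x_-}\,e^{-\beta t},\qquad G=\ceil{\frac{5\ln(1/\eps)}\beta},\qquad\rho=(1+C_1\beta)\,\frac{A\eps\beta D}J,
$$
where $C_1=O(1)$ is a constant to be chosen below. In round $t=1,2,\ldots$, we cut \emph{tiles} of length $Du_t$ from the left ends of live cells that are either initial or dated at most $t-G$. The total length of the tiles is to lie between $\rho$ and $\rho+Du_t\leq(1+\beta)\rho$. What remains of a cell keeps its state and its date.

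Give each tile a coordinate $y\in[0,D]$, and define $\varphi_y\in\cX$ by
$$
\varphi_y=\sum_zg_z\!\left(\frac{y-z}{e^{3\beta}\eps}\right)-\bar\varphi,
$$
where $\bar\varphi\in\cX$ is chosen so that $\varphi_y$ has mean zero over $y$. The summands are supported within $O(\eps)$ of their sites, and $\bar\varphi=O(\eps)$ pointwise. Also, $\varphi_y=O(1)$ pointwise, and $\int_0^De(\varphi_y)\,dy\leq e^{3\beta}\eps E$.

Let $\mu$ be the state of the tile, and split $[0,1]$ into consecutive intervals $Y_a$ of length $\mu(a)$. With $s=e^\beta\eps$, define
$$
\mu^y(a)=\int_{Y_a}(1+s\varphi_y).
$$
These are probability distributions whose mean over $y$ is $\mu$. Divide the tile into pieces on which $\varphi_y$ is constant, with lengths between $\eps^3u_t/2$ and $\eps^3u_t$, and give each piece the state $\mu^y$. Then purge the pieces, and give the resulting live cells the date $t$.

\medskip\noindent\emph{The number of rounds.}
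Round $t$ can be carried out whenever the live cells have total length at least $\sqrt\eps$. To see this, note that cells with dates after $t-G$ occupy at most $2\rho G=o(\sqrt\eps)$. There are $O(\beta^{-1}\eps^{-3}/u_{t-G})$ live cells with earlier dates, and tiles can cover all but $Du_t\leq D\eps^5u_{t-G}$ of each. The initial cells can be covered up to $O(\eps^{3/2})$. So tiles of total length $(1-o(1))\sqrt\eps>2\rho$ are available.

Now consider the sum of length times entropy of state, over all cells outside $Z_1\cup Z_2$. It starts at no less than $(1-40A\eps)\ln N$, and it is at most $\sqrt\eps\ln N$ once a round cannot be carried out. A purging step on a cell of length $\lambda$ lowers it by $\lambda h(p)\leq\lambda p\ln(e/\theta)$ and creates a dead cell of length $\lambda p$. All purging together therefore costs at most $\ln(e/\theta)$. By Jensen's inequality,
$$
\KL(\mu^y\|\mu)\leq\int_0^1(1+s\varphi_y)\ln(1+s\varphi_y)\leq(1+O(\eps))s^2e(\varphi_y).
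$$
So, apart from purging, one round costs at most
$$
(1+O(\beta))\,\frac\rho D\,\eps^3E=(1+O(\beta))\,\frac{A\beta\eps^4E}J\leq\frac{A\beta\eps^4}{c'}.
$$
Since $(40A\eps+\sqrt\eps)\ln N\leq1$, we can carry out $T$ rounds, for some $T$ with
$$
\beta T\geq\frac{c'(\ln N-\ln(e/\theta)-1)}{A\eps^4}=S+\frac{c'}{A\eps^4}.
$$
We do so, and then make the final division.

\medskip\noindent\emph{Short blocks.}
Fix $L\in[e^{-S}/m,L_0]$ and a family of disjoint unflawed intervals of length $L$, which we call blocks. Put $x_t=L/u_t$, the length of a block in the coordinate of a tile of round $t$. Then $x_0\leq x_-/2$ and $x_T\geq2x_+$, so the ranges
$$
R_t=[e^{-2\beta}x_t,\,e^{-\beta}x_t]\cap[x_-,x_+],\qquad1\leq t\leq T,
$$
cover $[x_-,x_+]$. We claim that, for any $x\in R_t$, the blocks leave at least $(W(x)-O(\beta))u_t$ of each tile of round $t$ uncovered.

Work in the coordinate of the tile, and replace each block by the concentric open interval of length $x$. This uncovers a further $O(\beta)$ of $[0,D]$, so it is enough to show that none of the new intervals is $\kappa$-obstructed.

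Suppose that one of them is. By convexity, the averages that witness this may be taken over intervals of length between $x$ and $2x$, at bounded distance from the supports of the profiles. In the tile they correspond to intervals of length at least $e^{3\beta}\eps x\geq e^\beta\eps x_t$, within $O(\eps)$ of the relevant sites. These sites are at distance at least $\beta x_-/2$ from the ends of the block. Hence the intervals lie in the block, which in turn lies in the tile. The average of $\varphi_y$ over the whole block is $O(\eps)$. We thus have subintervals $I$ and $I'$ of the block, with $I'$ the whole block if $\kappa=1$, whose averages $\varphi_I$ and $\varphi_{I'}$ of $\varphi_y$ satisfy
$$
|\hat\varphi_I(v)-\hat\varphi_{I'}(v)|\geq\kappa-O(\eps)
$$
for some $v\in[0,1]$.

The state $\mu$ is live, so there is a letter $a$, of the parity that does not occur in the tile, for which $v_a=\mu(\{0,\ldots,a-1\})$ is within $\theta$ of $v$. The interval $I$ is a union of whole pieces, apart from at most two partial ones, so $F_I(a)=v_a+s\hat\varphi_I(v_a)+O(\eps^2)$. The same holds for $I'$. Therefore
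$$
|F_I(a)-F_{I'}(a)|\geq e^\beta\eps\,(\kappa-O(\theta))-O(\eps^2)\geq(\kappa+\beta/2)\eps.
$$
The block is flawed, a contradiction. This proves the claim.

The rounds with $R_t\neq\emptyset$ are consecutive, and there are $O(1/\beta)<G$ of them, so their tiles are disjoint. For each such round choose $x\in R_t$ with $W(x)\geq\beta^{-1}\int_{R_t}W(x')\,dx'/x'$. Summing the claim over all their tiles, we find that the uncovered measure is at least
$$
\frac\rho D\left(\frac J\beta-O(1)\right)=(1+C_1\beta)(1-O(\beta))A\eps.
$$
The implied constant here does not depend on $C_1$, so this exceeds $A\eps$ for a suitable $C_1$ and small $\beta$. This completes the proof of $(*)$.
\end{proof}

\section{The Proof of Theorem \ref{uniformity}} \label{proofone}

Apply Proposition \ref{lower} with $A=1$ and with $N$ the largest even integer not exceeding $1/(6\eps)$. The interval $Y$ in the definition of roughness then has length at least $2\eps$. If $\cL(I,\cdot)$ is constant on $Y$ and $\eps$-near a function $f$, then $|\cL(I,\alpha)-f(\alpha)|\leq\eps$ at the midpoint $\alpha$ of $Y$. So no block of a uniform partition is $2$-rough, whatever the functions $f_s$ may be, and no block of a centered partition is $1$-rough.

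A partition with $k\geq m$ blocks has block size $\ell\leq n/m$. By the proposition, it must have $\ell<e^{-S}n/m$, and hence $k>(1-\eps)e^Sm$. For every $c'<c_2$, this gives
$$
\ln(M(\eps,m)/m)\geq(c'-o(1))\,\eps^{-4}\ln(1/\eps),
$$
and the same holds for $M^*$ with every $c'<c_1$.

On the other hand, Proposition \ref{upperone} and Lemma \ref{reduce} bound both $M$ and $M^*$ above by $m(1/\eps)^{(\frac12\ln2+O(\sqrt\eps))\eps^{-4}}$, for all $n\geq m$. Comparing the two bounds on $M^*$ and using Lemma \ref{dyadic}, we obtain
$$
c_1=\tfrac12\ln2,\qquad\tfrac14\ln2\leq c_2\leq\tfrac12\ln2.
$$
This proves the formula for $M^*$ and determines the order of $\ln(M/m)$. By Lemma \ref{reduce}, the formula for $M$, with $c=c_2$, follows from the next proposition. It says that no permutation does better than the configurations.

\begin{prop} \label{uppertwo}
For the word of any $\sigma\in\mathfrak{S}_n$ and any $\eps^{-3}\leq X_0<X_1\leq n$,
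$$
\int_{X_0}^{X_1}U_2(x)\,\frac{dx}x\leq(c_2+o(1))\,\frac{n\ln N}{\eps^3},
$$
where $o(1)$ depends only on $\eps$.
\end{prop}
\begin{proof}
Fix a small $\delta>0$ and an integer $j$ with $2^{-j}\leq\delta^3$. Put $T=\ceil{j/\delta}$ and $K=2^{T+j}/\delta$. Implied constants are now absolute, and $\eps$ is small in terms of $\delta$ and $j$. Apply Lemma \ref{cut} with $\tau=\eps^3/\delta$, and identify each $i\in\Z_n$ with the real interval $[i,i+1)$.

For an integer $p$, the \emph{$p$th window} is the set of $x\in[X_0,X_1]$ with $2^p\leq\eps x<2^{p+T}$. Each $x$ lies in exactly $T$ windows. Given a nonempty window, cut $\Z_n$ into \emph{fine} cells at the multiples of $b=2^{p-j}\geq1$, and into \emph{coarse} cells at the multiples of $2^{p+T+j}$. The last cell of each kind may be short. For $x$ in the window, $b\leq\delta^3\eps x$, and a full coarse cell has size between $\eps x/\delta^3$ and $x/2$.

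For a fine cell $q$ inside a coarse cell $Q$, let $d_q=\KL(\mu_q\|\mu_Q)$. Then $\cE_p=\sum_q|q|d_q$ is the difference between the entropies of the coarse and fine decompositions. Summing over $p$ and telescoping,
\begin{equation} \label{telescope}
\sum_p\cE_p\leq(T+2j)\,n\ln N\leq(1+2\delta)\,Tn\ln N.
\end{equation}
Call a full fine cell \emph{heavy} if $d_q>K\eps^2$, and \emph{marked} if $\delta^2\eps^2<d_q\leq K\eps^2$. There are at most $\cE_p/(K\eps^2b)$ heavy cells and at most $\cE_p/(\delta^2\eps^2b)$ marked cells.

\medskip\noindent\emph{Linearization.}
For a marked cell $q$, let $t\in\cX$ equal $\mu_q(a)/\mu_Q(a)-1$ on $[F_Q(a),F_Q(a+1))$. Then
$$
\hat t(F_Q(a))=F_q(a)-F_Q(a),\qquad d_q=\int_0^1\phi(t),
$$
where $\phi(t)=(1+t)\ln(1+t)-t$. Let $\bar t$ be $t$ truncated to the range $[-\delta,\delta]$. The function $\phi$ is convex, with $\phi(0)=\phi'(0)=0$ and $\phi''\geq1/(1+\delta)$ on $[-\delta,\delta]$. It follows that
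$$
\bar t^{\,2}/2\leq(1+\delta)\phi(t),\qquad|t-\bar t|\leq3\phi(t)/\delta.
$$
Define $\xi_q=(\bar t-\int\bar t)/\eps\in\cX$. Then $e(\xi_q)\leq(1+\delta)d_q/\eps^2\leq2K$, and $\int|t-\eps\xi_q|\leq6K\eps^2/\delta\leq\delta\eps$. For unmarked cells put $\xi_q=0$. Using Pinsker's inequality for the latter, we see that every full fine cell that is not heavy satisfies
\begin{equation} \label{linear}
F_q(a)-F_Q(a)=\eps\,\hat\xi_q(F_Q(a))+O(\delta\eps).
\end{equation}

\noindent\emph{The configuration.}
Surround each marked cell by its closed neighborhood of radius $2^{p+T+2}$, and call the components of the union \emph{clusters}. Their total length is $\Lambda=O(2^{T+j}\cE_p/\delta^2\eps^2)$. Let $\pi:\R\to\R$ be a continuous map that collapses each cluster to a point and is a translation on each complementary interval. The images of the clusters are the sites of a configuration $\Gamma$. If $q$ is a marked cell in the cluster of $z$, set
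$$
g_z(y)=(1+C_0\delta)\,\xi_q\qquad\text{whenever }(1-\delta)\eps y\in q,
$$
and set $g_z=0$ elsewhere. Here $C_0$ is an absolute constant to be chosen below. Then $E(\Gamma)\leq(1+O(\delta))\cE_p/\eps^3$.

Fix $x$ in the window, and take a family of intervals attaining $W_2(x)$ for $\Gamma$. For each member contained in $\pi([0,n])$, choose a block of $\floor x-1$ consecutive points in its preimage. These blocks leave at most $W_2(x)+\Lambda+2x+2n/x$ points uncovered. Discard the blocks that meet a heavy cell, and those that come within distance $x$ of an endpoint of a part of $\cP_{\floor x}$. We claim that every remaining block $C$ is $2$-steady.

All coarse cells meeting $C$ are full and lie in a single part $P$. By Lemma \ref{cut}, every interval $J\subset P$ with $|J|\leq x$ satisfies
\begin{equation} \label{local}
|J|\,\|\mu_J-\mu_P\|^2\leq4\eps^3x/\delta.
\end{equation}
In particular, $\|\mu_Q-\mu_P\|\leq2\delta\eps$ for these coarse cells. By Cauchy--Schwarz, $|\hat\xi_q(v)-\hat\xi_q(v')|\leq2\sqrt{K|v-v'|}$. Since $\eps$ is small, (\ref{linear}) therefore remains true, for the fine cells in $C$, with $P$ in place of $Q$.

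Every large subinterval of $C$ is a disjoint union of large subintervals of size at most $3\eps x$. By convexity, it suffices to test steadiness on these. Let $I$ be one of them, and let $I^\circ$ be the union of the fine cells it contains, so that $|I^\circ|\geq(1-\delta)\eps x$. Each of the two end pieces $J$ of $I\setminus I^\circ$ has fewer than $b$ points, so (\ref{local}) gives $|J|\,\|\mu_J-\mu_P\|\leq2\delta\eps^2x$. If $\xi_I$ denotes the average of $\xi_q$ over $I^\circ$, we conclude that
$$
F_I(a)=F_P(a)+\eps\,\frac{|I^\circ|}{|I|}\,\hat\xi_I(F_P(a))+O(\delta\eps).
$$

If $I^\circ$ contains no marked cell, then $\xi_I=0$. Otherwise $I^\circ$ lies in one cluster. The site $z$ of that cluster belongs to the unobstructed interval from which $C$ came, and $(1+C_0\delta)\xi_I\in V_z(x)$. So for any two such intervals $I$ and $I'$, each of $\xi_I$, $\xi_{I'}$, and $\xi_I-\xi_{I'}$ has norm $\|\cdot\|_*$ at most $2/(1+C_0\delta)$. By convexity, the same bound holds for $r\xi_I-r'\xi_{I'}$ whenever $r,r'\in[0,1]$. Hence
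$$
|F_I(a)-F_{I'}(a)|\leq\frac{2\eps}{1+C_0\delta}+O(\delta\eps).
$$
The implied constant does not depend on $C_0$, so this is at most $2\eps$ for a suitable $C_0$. The claim is proved.

\medskip\noindent\emph{Summing up.}
Each heavy cell meets at most two blocks, so
$$
U_2(x)\leq W_2(x)+\Lambda+\frac{2x\,\cE_p}{K\eps^2b}+O\!\left(x\,|\cP_{\floor x}|+\frac nx\right).
$$
Integrate over the window against $dx/x$. The first term contributes at most $c_2E(\Gamma)$. The second contributes at most $T\Lambda\leq\delta\cE_p/\eps^3$. The third contributes at most $2\delta\cE_p/\eps^3$, by the choice of $K$ and because $x<2^{p+T}/\eps$. Now sum over $p$ and divide by $T$. By (\ref{telescope}) and the second part of Lemma \ref{cut},
$$
\int_{X_0}^{X_1}U_2(x)\,\frac{dx}x\leq(c_2+O(\delta))\,\frac{n\ln N}{\eps^3}+O\!\left(n+\frac{\delta n\ln N}{\eps^3}\right).
$$
As $\delta$ was arbitrary, the proposition follows, and with it Theorem \ref{uniformity}.
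\end{proof}

\section{The Proof of Theorem \ref{regularity}} \label{prooftwo}

Regularity looks at only one value of $\alpha$ at a time. Words on two letters are therefore enough, and this is why the logarithm disappears.

\begin{proof}[Proof of the upper bound]
Put $N=\ceil{\eps^{-3}}$, $T=\ceil{800\eps^{-4}}$, and $k_i=2^im\ceil{4N/\eps}$. If $n<k_T/\eps$, use the singletons as blocks. Otherwise put $L_i=\floor{n/k_i}$.

For $0<a<N$, apply Lemma \ref{cut}, with $\tau=\eps^3/16$, to the two-letter word that records whether $\sigma(x)<an/N$. Call the resulting decompositions $\cP^a_L$. The function $\nu(L)=N^{-1}\sum_a(|\cP^a_L|-1)$ is nonincreasing, and $L_i-L_{i+1}\geq n/(4k_i)$ for $i<T$, so
$$
\sum_{i<T}\frac{n}{4k_i}\,\nu(L_i)\leq\sum_L\nu(L)\leq\frac{12n}{\eps^3}.
$$
Hence there is an $i<T$ for which $k=k_i$ and $L=L_i$ satisfy $\nu(L)\leq\eps k/16$.

Let $C_1,\ldots,C_k$ be any disjoint intervals with at least $L$ points each. By (\ref{steady}), for each $a$, all but $|\cP_L^a|-1$ of them satisfy
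\begin{equation} \label{half}
|\cL(I,a/N)-\cL(C_s,a/N)|\leq\eps/2\qquad\text{for all large }I\subset C_s.
\end{equation}
For $a=0$ and $a=N$ this is trivially true. For $0\leq a<N$, call $(s,a)$ \emph{bad} if (\ref{half}) fails at $a$ or at $a+1$, or if $\cL(C_s,\cdot)$ increases by more than $\eps/2$ between $a/N$ and $(a+1)/N$. There are at most $2N\nu(L)+2k/\eps$ bad pairs.

Suppose that $C_t\subset[an/N,(a+1)n/N)$ and that $(s,a)$ is not bad. For any $J\subset C_t$, the number $d(I,J)$ lies between $\cL(I,a/N)$ and $\cL(I,(a+1)/N)$, and likewise with $C_s$ in place of $I$. So $(C_s,C_t)$ is regular. All but $N$ of the $C_t$ lie in such a range, and each range holds at most $2k/N$ of them. The number of irregular pairs is therefore at most
$$
Nk+\frac{2k}N\left(2N\nu(L)+\frac{2k}\eps\right)\leq\frac{\eps k^2}4+\frac{\eps k^2}4+4\eps^2k^2\leq\eps k^2.
$$
We may take the $C_s$ to have exactly $L$ points, leaving fewer than $k\leq\eps n$ points exceptional. We may also take them to cover $\Z_n$, with sizes $L$ and $L+1$. In all cases the number of blocks is at most $k_T/\eps=m\,2^{O(\eps^{-4})}$.
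\end{proof}

\begin{proof}[Proof of the lower bound]
Apply Proposition \ref{lower} with $\kappa=2$ and $c'=1/6<c_2$. Fix an even $N\geq eK$ and take $A=4N+1$, so that $S=\Omega(\eps^{-4})$. Consider a partition of the resulting permutation into $k\geq m$ blocks of size $\ell\geq e^{-S}n/m$. The $2$-rough blocks cover more than $(A-1)\eps n$ points, so there are more than $4N\eps k$ of them.

Let $C_s$ be a $2$-rough block, with witnesses $I$, $I'$, and $Y$. For every nonempty $J\subset nY\cap\Z_n$, we have $|d(I,J)-d(I',J)|>2\eps$. Hence $(C_s,C_t)$ is irregular whenever $C_t$ has at least $\eps\ell$ points in $nY$. The exceptional set accounts for at most $\eps n$ points of $nY$, and so do the blocks with fewer than $\eps\ell$ points in $nY$. The number of such $t$ is therefore at least
$$
\frac{n/(3N)-1-2\eps n}\ell\geq\frac k{4N}.
$$
This gives more than $\eps k^2$ irregular pairs. So every $\eps$-regular partition with $k\geq m$ has $\ell<e^{-S}n/m$, and thus $k>(1-\eps)e^Sm$.

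Finally, suppose that an $\eps$-regular partition has no exceptional set and has boundedly many blocks, with sizes differing by at most one. For large $n$, removing an endpoint from each longer block makes it $2\eps$-regular in Cooper's sense. The lower bound therefore holds for that version too.
\end{proof}

\section{Concluding Remarks}

We have not evaluated the constant $c=c_2$ of Theorem \ref{uniformity}. The definition in Section \ref{configsection} characterizes it, but our numerical bounds differ by a factor of two. The difficulty is that a $2$-obstruction may be shared between two sites, so that a strong profile at one site can compensate for a weak one nearby. This cannot happen for $1$-obstructions, where the dyadic configurations of Lemma \ref{dyadic} are asymptotically optimal. It would be interesting to know whether $c_2$ has a closed form. We have also not shown that $\eps^4\ln(M_{\rm reg}(\eps,m)/m)$ converges. There the exceptional set and the exceptional pairs can be traded against each other, and a different extremal problem seems to be needed.

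\end{document}
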